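# Constructing Infinitary Quotient Inductive-Inductive Types, and When One Cannot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore, Pitts and Steenkamp constructed QW-types, first using sized types and later using the choice principle WISC in the type theory of toposes with universes. We show that in this type theory QW-types yield all infinitary quotient inductive-inductive types, including those with conditional equations. We construct them from a regularity principle that is strictly weaker than WISC and, given excluded middle, is also necessary. We then show that some hypothesis is unavoidable: a simple countably branching QW-type cannot be constructed in any universe. This needs no large cardinals beyond the inaccessibles used to model the universes.

## 1 Introduction

A quotient inductive type (QIT) is generated simultaneously by element constructors and equality constructors. A quotient inductive-inductive type (QIIT) may also have several sorts, later ones indexed by earlier ones. When constructors take infinitely many arguments, forming terms and then quotienting is not enough, since lifting a constructor to the quotient involves choosing infinitely many representatives.

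Figure 1 gives two examples. The first is the partiality monad [2]. The second is the type of unordered countably branching trees, collapsed to a point if a given proposition $u$ holds.

```
mutual
  data D (X : Set) : Set where
    η       : X → D X
    ⊥       : D X
    lub     : (f : ℕ → D X) → ((n : ℕ) → f n ⊑ f (n+1)) → D X
    antisym : (x y : D X) → x ⊑ y → y ⊑ x → x = y
  data _⊑_ : D X → D X → Set where ...

data Tree (u : Prop) : Set where
  leaf     : Tree u
  node     : (ℕ → Tree u) → Tree u
  perm     : (π : ℕ ≅ ℕ)(f : ℕ → Tree u) → node f = node (f ∘ π)
  collapse : u → (x y : Tree u) → x = y
```
**Figure 1.** An infinitary QIIT and an infinitary QIT

Fiore, Pitts and Steenkamp [8] introduced *QW-types*, the initial algebras of infinitary equational theories. They constructed them from sized types and inductive-inductive definitions containing quotients. In [9], noting that Agda's sized types had proved unsound, they instead constructed indexed QW-types in the type theory of toposes, assuming the axiom of weakly initial sets of covers (WISC). Both papers leave conditional equations open, and Kovács [14] conjectured that WISC suffices for all infinitary QIITs.

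In the other direction, Blass [5] showed that ZF does not prove that all infinitary equational theories have initial algebras; see also Lumsdaine and Shulman [16]. That argument uses Gitik's model [11], which is built from a proper class of strongly compact cardinals.

We make three contributions.

First, we reduce all infinitary QIITs to QW-types without any choice principle (Section 3). This settles Kovács's conjecture in the type theory of [9], and includes conditional equations.

Secondly, we construct QW-types, and hence QIITs, from the existence of *regular sizes* (Section 4). This hypothesis is strictly weaker than WISC. With excluded middle it is equivalent to the conclusion.

Thirdly, we show that without further hypotheses $\mathsf{Tree}\,u$ cannot be constructed, even in a higher universe (Section 5). So quotients, inductive-inductive types, universes and impredicative propositions together do not yield infinitary QITs. The model needs only inaccessible cardinals.

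**The type theory used here**

We use the type theory of [9, Section 2], without WISC. It is extensional and has $\Sigma$-types, $\Pi$-types, natural numbers and non-cumulative universes $\mathcal U_0:\mathcal U_1:\cdots$. It has an impredicative type $\mathsf{Prop}:\mathcal U_0$, with propositional extensionality and unique choice. It is an internal language for toposes with a natural numbers object and universes [22]. Each universe is closed under power types $\mathcal PX$, effective quotients and indexed W-types.

Fix a universe $\mathcal U$, whose types we call *small*, and a universe $\mathcal V$ at the same level or higher. *Initial* means initial among structures with carriers in $\mathcal V$, so the results cover large elimination. Existence means $\exists$. The proofs have not been machine-checked.

## 2 QW-types and regular sizes

A *signature* is a small type $A$ of operation symbols with arities $B:A\to\mathcal U$. An algebra for it is a type $X$ with a map $\sigma:\mathsf SX\to X$, where $\mathsf SX=\sum_{a:A}(B\,a\to X)$. A *system of equations* is a small family of pairs of well-founded terms, each pair over a small type of variables. A *QW-type* is a small algebra that is initial among those satisfying the equations [8].

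**Definition 1.** A *regular size* for $B:A\to\mathcal U$ is a small type $K$ with a well-founded relation $\prec$ such that, for all $a:A$ and $R:B\,a\to K\to\mathsf{Prop}$,
$$(\forall x\,\exists k.\ R\,x\,k)\ \to\ \exists k'\,\forall x\,\exists k\prec k'.\ R\,x\,k. \tag{1}$$

This is an order-theoretic counterpart of the weakly regular sets of constructive set theory [1].

We take WISC in its indexed form. It says that for every small family $B:A\to\mathcal U$ there is a small family $C:D\to\mathcal U$ with the following property: for each $a$ and each surjection $q:Z\to B\,a$ with $Z$ small, there are $d:D$ and $f:C\,d\to Z$ with $q\circ f$ surjective.

Partial Horn theories and QIIT signatures are defined in Section 3.

**Theorem 1.** *Consider the following statements.*

- (W) *$\mathcal U$ satisfies WISC.*
- (R) *Every small family has a regular size.*
- (Q) *Every signature and system of equations has a QW-type.*
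- (H) *Every infinitary partial Horn theory has a small initial model.*
- (I) *Every infinitary QIIT signature has a small initial algebra.*

*Then* (W) ⇒ (R) ⇒ (Q) ⇔ (H) ⇔ (I). *If excluded middle holds, then also* (Q) ⇒ (R).

**Theorem 2.** *Suppose that ZFC with infinitely many inaccessible cardinals is consistent.*

1. (R) *does not imply* (W)*, even with excluded middle.*
2. *For no $n$ does the type theory prove: "for every $u:\mathsf{Prop}$, the declaration $\mathsf{Tree}\,u$ has an algebra in $\mathcal U_n$ with a homomorphism to each algebra in $\mathcal U_n$". In particular,* (Q) *is unprovable for every universe.*

Theorem 1 follows from Propositions 1, 2, 4, 5 and 6. The two parts of Theorem 2 are proved at the ends of Sections 4 and 5.

## 3 Quotient inductive-inductive types

We pass from QW-types to QIITs through an infinitary version of the partial Horn logic of Palmgren and Vickers [18].

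### 3.1 Partial Horn theories

A *sorted signature* is a signature with a small type $I$ of sorts and an assignment of sorts to the arguments and result of each symbol. A *structure* $M$ consists of types $M_i$ for $i:I$ and an appropriately sorted partial function $a^M$ for each symbol $a$. Homomorphisms preserve definedness and values.

An equation $l\doteq r$ between terms of the same sort *holds* under a valuation if both sides are defined and equal. A *context* $\Gamma$ is a small family of sorted variables with a small family of equations in them. We write $[\![\Gamma]\!]M$ for the type of valuations under which these equations hold. A *clause* $\Gamma\vdash l\doteq r$ holds in $M$ if $l\doteq r$ holds throughout $[\![\Gamma]\!]M$.

**Definition 2.** A *partial Horn theory* is a sorted signature with a small family of clauses. A *model* is a structure in which they all hold.

A *substructure* is a family of subtypes closed under the operations wherever these are defined. Under a valuation in a substructure, a term has the same definedness and value as in the whole structure. So substructures of models are models.

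**Lemma 1.** *If a small model has a homomorphism to every model, then its least substructure is a small initial model.*

*Proof.* The least substructure $N$ is the intersection of all substructures, and is small by impredicativity. It maps to every model by restriction. Two homomorphisms out of $N$ agree on a substructure, hence everywhere. □

**Proposition 1.** (Q) *implies* (H).

*Proof.* Let $T$ be a partial Horn theory.

*Step 1: removing sorts and partiality.* Let $\Sigma_1$ be the unsorted signature consisting of the symbols of $T$, a constant $\top$, and a unary symbol $\mathsf{is}_i$ for each sort $i$. A $\Sigma_1$-algebra $X$ determines a structure $RX$ with
$$(RX)_i=\{x:X\mid \mathsf{is}_i\,x=\top\}.$$
An operation with result sort $i$ is defined in $RX$ exactly when its value in $X$ lies in $(RX)_i$, and then has that value. Homomorphisms $X\to X'$ restrict to homomorphisms $RX\to RX'$.

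A valuation in $RX$ is a valuation in $X$ satisfying $\mathsf{is}_i\,v=\top$ for each variable $v$ of sort $i$. By induction, a term $t$ is defined under it exactly when $\mathsf{is}_i\,t'=\top$ for every subterm $t'$ of $t$, where $i$ is the sort of $t'$. Its value is then its value in $X$. The subterm positions of $t$ form a small type. Hence there is a small family of conditional equations
$$\Big(\bigwedge_{j:J} l_j=r_j\Big)\ \Rightarrow\ l=r \tag{2}$$
over $\Sigma_1$ that $X$ satisfies if and only if $RX$ is a model of $T$.

*Step 2: removing conditions.* For each member (2) of this family, add a symbol $g$ of arity $J+J+1$ and the two equations
$$g(\vec z,\vec z,x)=x,\qquad g(\vec l,\vec r,l)=g(\vec l,\vec r,r). \tag{3}$$
Here $\vec z$ is a $J$-indexed family of variables, $\vec l=(l_j)_j$ and $\vec r=(r_j)_j$. (Such "if equal" operations are known from finitary automated reasoning [7].) Call the resulting equational theory $T^+$.

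Every $T^+$-algebra satisfies (2), because $\vec l=\vec r$ gives $l=g(\vec l,\vec r,l)=g(\vec l,\vec r,r)=r$. So if $Q$ is a QW-type for $T^+$, then $RQ$ is a small model of $T$.

*Step 3: every model comes from a $T^+$-algebra.* Given a model $M$, put $M^+=\mathcal P(\{*\}+\sum_iM_i)$, which lies in $\mathcal V$. For $m:M_i$ write $\langle m\rangle=\{(i,m)\}$. Define
$$\top=\{*\},\qquad \mathsf{is}_i\,x=\{*\mid\exists m:M_i.\ x=\langle m\rangle\},$$
$$a(b)=\bigcup\{\langle a^M(\vec m)\rangle\mid a^M(\vec m)\text{ is defined and }\forall x.\ b\,x=\langle m_x\rangle\}.$$
By unique choice, $m\mapsto\langle m\rangle$ is a bijection $M_i\to(RM^+)_i$. It preserves and reflects definedness and preserves values. So $M\cong RM^+$, and therefore $M^+$ satisfies (2).

Now define
$$g(\vec z,\vec z\,',x)=\{y\in x\mid \vec z=\vec z\,'\}.$$
The first equation of (3) is immediate. For the second, membership in either side implies $\vec l=\vec r$, and hence $l=r$ by (2). So the two sides have the same elements.

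Thus $M^+$ is a $T^+$-algebra, and the homomorphism $Q\to M^+$ restricts to $RQ\to RM^+\cong M$. Lemma 1 applies. □

### 3.2 A general QIIT schema

We use the schema of Kovács and Kaposi [15], with each declaration uncurried and its external parameters collected at the front.

**Definition 3.** A *QIIT signature* is a finite list of declarations of the forms
$$X:(j:J)(x:a_j)\to\mathsf{Sort}\qquad\text{and}\qquad c:(j:J)(x:a_j)\to b_j.$$
Here $J$ is small, and $a_j,b_j$ are *positive types* over the earlier declarations, where $b_j$ may mention $x$. Positive types are given by
$$a,b\ ::=\ X\,j\,t\ \mid\ 1\ \mid\ \textstyle\sum_{x:a}b\ \mid\ \prod_{e:E}b_e\ \mid\ t=_at'$$
where $E$ is any small type and $(b_e)$ any $E$-indexed family of positive types. Terms are formed from variables, earlier constructors $c\,j\,t$, reflexivity, and introduction and elimination for $1$, $\sum$ and $\prod$. They are typed with equality reflection.

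An algebra interprets sorts as families of types and constructors as dependent functions. Initiality is equivalent to the dependent elimination principle [15, Theorem 1]. Equality constructors are those whose result $b_j$ is an identity type, and conditions are identity types occurring in $a_j$.

A QW-type is the case of one sort, one family of element constructors and one family of unconditional equations. So (I) implies (Q). The next proof adapts Cartmell's translation of dependent sorts into total spaces [6].

**Proposition 2.** *The algebras for a QIIT signature form a category equivalent to that of the models of a partial Horn theory, by an equivalence preserving smallness. Hence* (H) *implies* (I).

*Proof.* We use induction on the list of declarations. Suppose the earlier declarations have been translated into a theory $T$.

For each positive type $b$, in a context already translated as $\Gamma$, we define an extension $\Gamma.b$ by new variables and equations. For each term $t:b$ we define a tuple $(t_w)$ of $T$-terms over $\Gamma$, indexed by the new variables. The invariant is that, naturally in the model $M$ and for each $\rho\in[\![\Gamma]\!]M$:

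- the elements of $b$ at $\rho$ correspond bijectively to the extensions of $\rho$ in $[\![\Gamma.b]\!]M$;
- the terms $t_w$ are defined at $\rho$, and give the extension corresponding to the value of $t$.

The translation of types is as follows.

| Type | New variables and equations |
|---|---|
| $1$ | none |
| $\sum_{x:a}b$ | those of $a$, followed by those of $b$ |
| $\prod_{e:E}b_e$ | the disjoint union of those of the $b_e$ |
| $t=_at'$ | no variables; the equations $t_w\doteq t'_w$ |
| $X\,j\,t$ | one variable $y$ of sort $(X,j)$; the equations $\pi_{j,v}(y)\doteq t_v$ |

The symbols $\pi_{j,v}$ and $c_{j,w}$ belong to the declarations of $X$ and $c$, as described below. The term $c\,j\,t$ becomes the tuple $(c_{j,w}((t_v)_v))_w$. Variables, pairing, projection, abstraction and application select or combine tuples. Reflexivity and the element of $1$ become empty tuples.

The new variables of a type do not depend on the terms occurring in it. So they are unchanged by substitution and conversion, and a converted term keeps its tuple. Each case preserves the invariant by the definition of the type former concerned.

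Now consider the next declaration, and let $\Gamma_j$ translate $a_j$.

For a sort $X$, add sorts $(X,j)$ and, for each variable $v$ of $\Gamma_j$, a unary symbol $\pi_{j,v}$ from $(X,j)$ to the sort of $v$. Add clauses saying that these operations are total and that $(\pi_{j,v}(y))_v$ satisfies the equations of $\Gamma_j$. To interpret this is to give a type over $[\![\Gamma_j]\!]M$ for each $j$. By taking fibres and total spaces, that is equivalent to giving a family indexed by $[\![\Gamma_j]\!]M$.

For a constructor $c$, add a symbol $c_{j,w}$ for each new variable $w$ of $\Gamma_j.b_j$, taking the variables $\vec x$ of $\Gamma_j$ as arguments. Add clauses saying that:

- in context $\Gamma_j$, each $c_{j,w}(\vec x)$ is defined;
- in context $\Gamma_j$, the new equations of $\Gamma_j.b_j$ hold with $c_{j,w}(\vec x)$ substituted for $w$;
- if $c_{j,w}(\vec x)$ is defined, then the equations of $\Gamma_j$ hold.

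To interpret this is exactly to give a section of $[\![\Gamma_j.b_j]\!]M\to[\![\Gamma_j]\!]M$ for each $j$, that is, to interpret $c$.

In both cases homomorphisms are the maps commuting with the new data, and smallness is preserved in both directions. □

Without equality constructors no hypothesis is needed. We record this to show that Theorem 2 applies to a type theory with inductive-inductive types. Constructions from untyped terms are well known in the finitary case [13].

**Proposition 3.** *If the result type of every constructor is a sort, then the signature has a small initial algebra.*

*Proof.* Let $L$ be the product of all models in $\mathcal V$ of the associated theory. It is a model in a higher universe. Let $W$ be the W-type of unsorted closed terms built from the constructor symbols. Let $N_i\subseteq L_i$ consist of the values of those terms that are well sorted, of sort $i$, and defined in $L$.

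There is an algebra in which every sort is the constant family $W$ and each constructor forms the corresponding term. Projecting to it gives maps $p:L_i\to W$ that commute with constructors. So if $y$ is the value of $t$, then $p\,y=t$. Thus $N_i$ is isomorphic to a subtype of $W$, which is small.

Since $p$ selects a term for each element of $N$, the family $N$ is closed under constructors. It is also closed under the $\pi_{j,v}$, because a projection of $c(\vec x)$ equals a term built from $\vec x$ and constructors. So $N$ is a substructure of $L$, and Lemma 1 applies. □

## 4 Construction of QW-types

The construction in [9] takes a colimit of approximations whose connecting maps need not be injective. We instead identify two elements as soon as they agree in every algebra. The approximations then embed in one large algebra, so unique choice is enough to lift arguments to them. This is a constructive version of the classical argument from regular cardinals [5].

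**Proposition 4.** *If $B:A\to\mathcal U$ has a regular size, then every system of equations over $(A,B)$ has a QW-type.*

*Proof.* Let $(L,\sigma)$ be the product of all algebras in $\mathcal V$ that satisfy the equations. It satisfies them too. Although $L$ is large, equality in $L$ is a proposition. So for small $D$ and $m:D\to L$, the quotient $\operatorname{im}m=D/\ker m$ is small and injects into $L$.

Let $(K,\prec)$ be a regular size. Recursion along $\prec$ is available into any type, by defining the graph impredicatively and applying unique choice. Use it to define small types $D_k$ and maps $m_k:D_k\to L$ by
$$E_k=\operatorname{im}\Big([m_j]_j:\sum_{j\prec k}D_j\to L\Big),\qquad D_k=\mathsf SE_k,\qquad m_k(a,b)=\sigma(a,\iota_k\circ b),$$
where $\iota_k:E_k\to L$ is the injection. Put
$$Q=\operatorname{im}\Big([m_k]_k:\sum_{k:K}D_k\to L\Big),$$
and identify this small type with its image in $L$.

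Let $b:B\,a\to Q$. For each $x$ there is a $k$ with $b\,x$ in the image of $m_k$. By (1) there is a $k'$ such that every $b\,x$ is in the image of $\iota_{k'}$. As $\iota_{k'}$ is injective, unique choice factors $b$ through it. So $\sigma(a,b)$ is in the image of $m_{k'}$.

Thus $Q$ is a subalgebra of $L$. It satisfies the equations, and the projections of $L$ map it to every algebra that satisfies them.

Each element of the image of $m_k$ is obtained by applying an operation to elements of the images of the $m_j$ with $j\prec k$. So by induction on $k$, two homomorphisms out of $Q$ agree on the image of every $m_k$. Hence they are equal. □

**Proposition 5.** (W) *implies* (R).

*Proof.* Given $B$, take $C:D\to\mathcal U$ from WISC. As in [3, 9], consider the W-type $K$ of $(D,C)$, and let $\prec$ be the immediate-subtree relation. If $R$ satisfies the hypothesis of (1), then $Z=\{(x,k)\mid R\,x\,k\}$ is small and projects onto $B\,a$. Take $f:C\,d\to Z$ with $\mathsf{fst}\circ f$ surjective. Then $k'=\sup(d,\mathsf{snd}\circ f)$ satisfies the conclusion of (1). □

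The converse of Proposition 4 uses an algebraic theory of ordinals, following the idea of [5, Section 9] and [16, Section 9].

**Proposition 6.** *With excluded middle,* (Q) *implies* (R).

*Proof.* Given $B$, let $C=1+\sum_aB\,a$. Take the theory of join-semilattices with least element $0$. Add a unary operation $s$, a $C$-ary operation $\bigvee$, and the equations
$$x\le s\,x,\qquad x_c\le\bigvee_{c'}x_{c'},\qquad \Big(\bigvee_cx_c\Big)\vee y=\bigvee_c(x_c\vee y),\qquad\bigvee_cy=y,$$
where $x\le y$ abbreviates $x\vee y=y$. The last three make $\bigvee$ a least upper bound. Let $Q$ be a QW-type for this theory.

Hartogs' construction gives a small well-order $\theta$ with no injection into $Q$. The well-order $\theta+1$ is an algebra for the theory, with $s$ the successor truncated at $\theta$. Let $h:Q\to\theta+1$ be the homomorphism.

Suppose that every nonzero limit $\alpha\le\theta$ admits a cofinal map $C\to\alpha$. We claim that
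$$e(\alpha)=\text{the least upper bound of }\{s\,e(\beta)\mid\beta<\alpha\}$$
defines a map $e:\theta+1\to Q$ with $h\circ e=\mathrm{id}$. Assume this below $\alpha$. Then $s\circ e$ is monotone below $\alpha$, because $s\,e(\beta)\le e(\beta')\le s\,e(\beta')$ for $\beta<\beta'$. So the required bound exists:

- it is $0$ if $\alpha=0$;
- it is $s\,e(\beta)$ if $\alpha=\beta+1$;
- it is $\bigvee_cs\,e(f\,c)$ if $\alpha$ is a limit and $f:C\to\alpha$ is any cofinal map.

In each case $h(e(\alpha))=\alpha$. So $e$ is injective, a contradiction.

Hence there is a nonzero limit $\lambda\le\theta$ such that every map $C\to\lambda$ is bounded. Then $(\lambda,<)$ is a regular size for $B$. Indeed, given $R$ as in (1), send each $x$ to the least $k$ with $R\,x\,k$, extend by $0$ to $C$, and take a strict upper bound. □

This completes the proof of Theorem 1.

WISC is known to be independent of ZF and of topos logic [3, 20]. To separate it from (R) in the presence of universes, a small permutation model suffices.

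*Proof of Theorem 2(1).* Work in set theory with atoms and choice, with inaccessibles $\kappa_0<\kappa_1<\cdots$ and atoms $a_{\xi,n,\epsilon}$ for $\xi<\kappa_0$, $n<\omega$ and $\epsilon<2$. Take the finite-support permutation model for the group that swaps the pairs $\{a_{\xi,n,0},a_{\xi,n,1}\}$ independently.

Let $\mathcal U_k$ consist of the sets of the model whose transitive closure has cardinality below $\kappa_k$ in the ambient universe. Then $\mathcal U_k\in\mathcal U_{k+1}$. Each $\mathcal U_k$ contains $\omega$ and is closed under the model's power sets, dependent sums and dependent products. So we have a model of the type theory with excluded middle.

For a family in $\mathcal U_k$, choose an infinite $\mu<\kappa_k$ bounding the ambient cardinalities of its members. Then $\mu^+$ is a regular size, so (R) holds.

A family $C:D\to\mathcal U_0$ with $D\in\mathcal U_0$ involves fewer than $\kappa_0$ atoms. So for some $\xi$ it involves no member of $Z=\{a_{\xi,n,\epsilon}\mid n<\omega,\ \epsilon<2\}$. Let $q:Z\to\omega$ send $a_{\xi,n,\epsilon}$ to $n$, and let $f:C\,d\to Z$ be in the model. For almost all $n$, the swap at $(\xi,n)$ fixes $f$ and every element of $C\,d$. It then fixes every value of $f$, so $n$ is not in the image of $q\circ f$. Thus WISC fails in $\mathcal U_0$. □

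## 5 A QW-type that cannot be constructed

We first build a model of ZF in which no algebra of unordered trees of low rank is weakly initial. We then build a topos in which every type has low rank, but which nevertheless has universes.

### 5.1 Unordered trees in a symmetric extension

Start from a model of ZFC and a countable limit ordinal $\delta$. For $0<\gamma<\delta$ fix a nondecreasing sequence $\gamma[n]<\gamma$, which is constantly $\gamma-1$ if $\gamma$ is a successor and is cofinal otherwise.

Let $F$ be a countable forest whose nodes $\nu$ carry labels $|\nu|<\delta$, with infinitely many roots of each label. Nodes with label $0$ are leaves. A node $\nu$ with label $\gamma>0$ has children $\nu n$, for $n<\omega$, with labels $\gamma[n]$. Thus:
$$\text{if }|\nu|>\beta,\text{ then only finitely many children of }\nu\text{ have label}<\beta. \tag{4}$$

Let $G$ be the additive group of functions $g:F\to\mathbb Z/2$ such that, for each non-leaf $\nu$, we have $g(\nu n)=g(\nu)$ for almost all $n$. For finite $S\subseteq F$, let $H_S$ be the subgroup of those $g$ that vanish on $S$ and on all children of members of $S$.

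Write $g|S$ for the function that agrees with $g$ on the members of $S$ and their descendants, and is $0$ elsewhere. A node outside these subtrees has only finitely many children inside them. Therefore
$$g|S\in G\qquad\text{and}\qquad g+g|S\in H_S. \tag{5}$$

Force with finite partial functions $p$ from leaves to $\mathbb Z/2$, and let $G$ act by $(gp)(\nu)=p(\nu)+g(\nu)$. Let $c$ be the generic function, and $\mathcal N$ the symmetric extension determined by the subgroups $H_S$. We use the standard facts [12, Chapter 15] that $\mathcal N\models\mathrm{ZF}$ and that $p\Vdash\varphi(\dot x)$ implies $gp\Vdash\varphi(g\dot x)$. Below, *name* means hereditarily symmetric name, and $V_\beta$ is computed in $\mathcal N$.

Every element of $V_\beta$ has a name of name-rank below $\beta$. This follows by induction: a name $\dot x$ for a subset of $V_\alpha$ can be replaced by the set of pairs $(\dot z,p)$ with $\dot z$ of rank below $\alpha$ and $p\Vdash\dot z\in\dot x$.

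Say that a finite set $S$ *supports* $\dot x$ if $\Vdash g\dot x=\dot x$ for all $g\in H_S$.

**Lemma 2.** *A name of rank $\beta$ has a support whose nodes all have label at most $\beta$.*

*Proof.* We use induction on $\beta$. The case of the empty name is trivial, so assume $\beta>0$. Let $S$ support $\dot x$. Let $S'$ consist of

- the members of $S$ with label at most $\beta$, and
- the children with label below $\beta$ of the other members of $S$.

This set is finite by (4). We show that it supports $\dot x$.

Let $g\in H_{S'}$ and $(\dot z,p)\in\dot x$. By induction, $\dot z$ has a support $R$ with labels below $\beta$, which we enlarge to contain $\operatorname{dom}p$. Put $h=g|R$. By (5), $hp=gp$ and $\Vdash h\dot z=g\dot z$.

The function $h$ vanishes wherever $g$ does, and also at every node with label at least $\beta$. By the choice of $S'$, this gives $h\in H_S$. Applying $h$ to $p\Vdash\dot z\in\dot x$ therefore yields $gp\Vdash g\dot z\in\dot x$.

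As this holds for every $(\dot z,p)\in\dot x$, we have $\Vdash g\dot x\subseteq\dot x$. Applying the involution $g$ gives the reverse inclusion. □

For $\epsilon\in\mathbb Z/2$, put $y_\nu^\epsilon=c(\nu)+\epsilon\in\{0,1\}$ if $\nu$ is a leaf. Otherwise put
$$y_\nu^\epsilon=\big\{(y_{\nu n}^{e(n)})_{n<\omega}\ \big|\ e:\omega\to\mathbb Z/2,\ e(n)=\epsilon\text{ for almost all }n\big\}.$$
By induction $y_\nu^0\ne y_\nu^1$, and the canonical names satisfy
$$g\,\dot y_\nu^\epsilon=\dot y_\nu^{\epsilon+g(\nu)}. \tag{6}$$
The name of each sequence in $y_\nu^\epsilon$ is fixed by $H_{\{\nu\}}$, so all these names are hereditarily symmetric. The family of pairs $Y_\nu=\{y_\nu^0,y_\nu^1\}$ has a name fixed by $G$, so it belongs to $\mathcal N$.

**Lemma 3.** *Let $0<\beta<\delta$, and let $(v_\nu:Y_\nu\to V_\beta)_{\nu\in F}$ be a family in $\mathcal N$. Then $v_\nu$ is constant for some root $\nu$ with label $\beta$.*

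*Proof.* Let $S$ support a name $\dot v$ for the family. Choose a root $\nu$ with label $\beta$ whose tree does not meet $S$. There are a name $\dot z$ of rank below $\beta$ and a condition $p\subseteq c$ forcing that $\dot v_\nu$ is a function with $\dot v_\nu(\dot y_\nu^0)=\dot z$. By Lemma 2, $\dot z$ has a support $R\supseteq\operatorname{dom}p$ with labels below $\beta$.

Let $\chi\in G$ be the characteristic function of the tree of $\nu$, and put $g=\chi+\chi|R$. Then $g\in H_R$ by (5). Also $g\in H_S$, since $g$ vanishes outside that tree, and $g(\nu)=1$. Applying $g$ and using (6), we get $p\Vdash\dot v_\nu(\dot y_\nu^1)=\dot z$. □

A *tree algebra* is a set $X$ with an element $\mathsf{leaf}$ and a map $\mathsf{node}:X^\omega\to X$ that is invariant under the permutations $m\mapsto m\oplus k$ of $\omega$, for $k<\omega$. Here $\oplus$ is bitwise exclusive or. For an ordinal $\eta$, let $Z_\eta$ be the tree algebra
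$$Z_\eta=\mathcal P(V_\eta),\qquad\mathsf{leaf}=\varnothing,\qquad\mathsf{node}\,f=\operatorname{ran}f\cap V_\eta.$$
Its operation is invariant under all permutations.

**Proposition 7.** *In $\mathcal N$, let $0<\beta<\delta$ and $\eta=\omega+2\cdot\beta+2$. No tree algebra $X\subseteq V_\beta$ has a homomorphism to $Z_\eta$.*

*Proof.* Work in $\mathcal N$, and number the leaves injectively by $\nu\mapsto\#\nu$. Every tree algebra $X$ has numerals $\overline0=\mathsf{leaf}$ and $\overline{j+1}=\mathsf{node}(\lambda n.\overline j)$. We define maps $v_\nu^X:Y_\nu\to X$ by recursion on labels.

For a leaf, put $v_\nu^X(b)=\overline{2\,\#\nu+b}$.

For a non-leaf, let $s\in y\in Y_\nu$. Let $s^m$ result from $s$ by replacing $s_n$ with the other element of $Y_{\nu n}$ whenever the $n$th binary digit of $m$ is $1$. Then $m\mapsto s^m$ is a bijection $\omega\to y$. Put
$$v_\nu^X(y)=\mathsf{node}\big(\lambda m.\ \mathsf{node}(\lambda n.\ v_{\nu n}^X(s^m_n))\big).$$
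Since $(s^k)^m=s^{m\oplus k}$, this does not depend on $s$, so no choice is involved. By induction, any homomorphism $h:X\to X'$ satisfies $h\circ v_\nu^X=v_\nu^{X'}$.

By Lemma 3 it now suffices to show that $v_\nu=v_\nu^{Z_\eta}$ is injective whenever $|\nu|\le\beta$. By induction, $v_\nu(y)$ has rank at most $\omega+2\cdot|\nu|+1$, so intersecting with $V_\eta$ never removes anything. The numerals of $Z_\eta$ are distinct finite sets. We prove simultaneously that:

- $v_\nu$ is injective;
- descending from $v_\nu(y)$ along $\in$ until a finite set is first met always reaches a numeral $\overline{2\,\#\mu+b}$, and the leaves $\mu$ arising in this way are exactly those at or below $\nu$.

Both statements hold for leaves. For a non-leaf, distinct children have disjoint nonempty sets of leaves. So the $v_{\nu n}$ are injections with disjoint ranges. Hence, for $s\in\prod_nY_{\nu n}$, the set $\{v_{\nu n}(s_n)\mid n<\omega\}$ is infinite and determines $s$. Now $v_\nu(y)$ is the set of these sets for $s\in y$. It is therefore infinite and determines $y$, and both statements follow. □

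**Corollary 1.** *If ZF is consistent, then it is consistent with ZF that there is a Boolean topos with a natural numbers object in which unordered countably branching trees have no initial algebra.*

*Proof.* Take $\delta=\omega^2$ and the topos of sets in $V_{\omega^2}$ of $\mathcal N$. If $\beta<\omega^2$, then the algebra $Z_\eta$ of Proposition 7 lies in this topos. □

### 5.2 A topos with universes

Start with inaccessibles $\kappa_0<\kappa_1<\cdots$. Let $M_n$ be the set of all sets of rank below $\kappa_n$, and let $M=\bigcup_nM_n$. Force to make $M$ countable, and over the resulting model form $\mathcal N$ with $\delta=\sup_n\kappa_n$. From now on we work in $\mathcal N$.

The sets and functions belonging to $M$ still form a topos, whose inclusion into $\mathbf{Set}$ preserves finite limits. Moreover, a function *belonging to $M$* from an element of $M_n$ into $\kappa_n$ is still bounded.

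For a finite-limit-preserving functor $\Phi:\mathcal E\to\mathcal F$ between toposes, the comma category $\mathcal F\downarrow\Phi$ is a topos, with finite limits and colimits computed componentwise [24]. Let $\mathcal G$ be this *Artin gluing* for the inclusion $M\to\mathbf{Set}$. Concretely:

- an object is a pair $(S,X)$, where $S\in M$ and $(X_s)_{s\in S}$ is any family of sets;
- a morphism $(S,X)\to(S',X')$ is a function $f:S\to S'$ in $M$ with any family of functions $X_s\to X'_{f(s)}$.

The natural numbers object is $(\omega,1)$. The subobject classifier has base $2$, with fibres $1$ and $2$.

Up to isomorphism, an object over $(S,X)$ is a *family* $(T,Y)$. This consists of $(T_s)_{s\in S}\in M$ and sets $Y_{s,x,t}$ for $s\in S$, $x\in X_s$ and $t\in T_s$. Its total object has base $\sum_sT_s$, with fibre $\sum_xY_{s,x,t}$ over $(s,t)$.

**Definition 4.** A family $(T,Y)$ is *$n$-small* if every $T_s$ is in $M_n$ and there is a function $\beta:S\to\kappa_n$ belonging to $M$ such that $Y_{s,x,t}\subseteq V_{\beta(s)}$ for all $s,x,t$.

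Although $\kappa_n$ is now countable, requiring $\beta\in M$ lets it serve as an inaccessible.

**Proposition 8.** *$\mathcal G$ is a model of the type theory in which $\mathcal U_n$ classifies the $n$-small families.*

*Proof.* The $n$-small families are stable under pullback and are $(n+1)$-small. Up to isomorphism they include all monomorphisms, the natural numbers object and the subobject classifier.

Let $(T,Y)$ be $n$-small with bound $\beta$. Let $(T',Y')$ be an $n$-small family over its total object, with bound $\beta'$. The dependent sum has base $\sum_{t\in T_s}T'_{s,t}$ over $s$, and its fibre at $(s,x,(t,t'))$ is
$$\sum_{y\in Y_{s,x,t}}Y'_{(s,t),(x,y),t'}.$$
The dependent product has base $\prod_{t\in T_s}T'_{s,t}$, computed in $M$, and its fibre at $(s,x,f)$ is
$$\prod_{t\in T_s}\ \prod_{y\in Y_{s,x,t}}Y'_{(s,t),(x,y),f(t)}.$$
Indeed, this formula commutes with pullback, and its sections correspond by currying to those of $(T',Y')$.

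Both bases lie in $M_n$. Both families are bounded by
$$\beta''(s)=\max\Big(\operatorname{rank}T_s,\ \beta(s),\ \sup_{t\in T_s}\beta'(s,t)\Big)+\omega.$$
This function belongs to $M$. Its values are below $\kappa_n$ because $\beta'\in M$ and $T_s\in M_n$.

Let $U_n$ have base $M_n\times\kappa_n$, with fibre $\mathcal P(V_\beta)^T$ over $(T,\beta)$. Over $U_n$ take the family with base $T$ over $(T,\beta)$ and fibre $Z(t)$ at $((T,\beta),Z,t)$. This family is $n$-small. Every $n$-small family is its pullback along the morphism
$$s\mapsto(T_s,\beta(s)),\qquad x\mapsto(Y_{s,x,t})_{t\in T_s}.$$
The object $U_n$ is itself $(n+1)$-small, since its base is in $M_{n+1}$ and its fibres are subsets of $V_{\kappa_n}$.

So the $U_n$ form a hierarchy of universes in the sense of [22], each containing the subobject classifier and the natural numbers. As usual, interpret types of level $n$ by maps into $U_n$, and each type former by a classifying map for its generic instance. □

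*Proof of Theorem 2(2).* Interpret $u$ as the subterminal object $(1,\varnothing)$ of $\mathcal G$.

Let $(S,X)$ be an algebra for $\mathsf{Tree}\,u$. The equation $\mathsf{collapse}$ says exactly that $S$ has at most one element, and $\mathsf{leaf}$ supplies one. So the carrier is $(1,X)$ for a single set $X$.

By the formula for dependent products, $(1,X)^{\mathbb N}=(1,X^\omega)$. The object of permutations of $\mathbb N$ has as its base the permutations belonging to $M$, with singleton fibres. So algebras in $\mathcal G$ are exactly sets $X$ with $\mathsf{leaf}\in X$ and $\mathsf{node}:X^\omega\to X$ invariant under the permutations in $M$. Their homomorphisms are the ordinary ones.

In particular, every algebra in $\mathcal G$ is a tree algebra, and every $Z_\eta$ is an algebra in $\mathcal G$. Up to isomorphism, an algebra lies in $\mathcal U_n$ exactly when $X\subseteq V_\beta$ for some $\beta<\kappa_n$.

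An epimorphism from $(S,X)$ to the terminal object has some $X_s$ nonempty, so it splits. Hence closed existential statements valid in $\mathcal G$ have global witnesses.

Suppose the statement in Theorem 2(2) were provable for $n$. Then for some $0<\beta<\kappa_n$ there would be a tree algebra $X\subseteq V_\beta$ with a homomorphism to $Z_\eta$ for every $\eta<\kappa_n$. Since $\omega+2\cdot\beta+2<\kappa_n$, this contradicts Proposition 7. □

## 6 Conclusion

In the type theory of toposes with universes, QW-types and infinitary QIITs have the same strength. Regular sizes suffice to construct them, and are necessary given excluded middle. The type theory alone does not construct them. We end with related work and the questions that remain.

*Classical counterexamples.* If $\mathcal U_0$ is interpreted as an inaccessible rank $V_\kappa$ in a model of ZF, then $\kappa$ is a regular size in $\mathcal U_1$ for every family in $\mathcal U_0$. By Proposition 4, the QW-types for signatures in $\mathcal U_0$ then exist one level up. So such models, including any obtained by the method of Blass and Gitik, cannot give the failure at every level in Theorem 2(2).

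*Sources of the model.* Section 5.1 is in the tradition of the failures of Kinna–Wagner principles due to Monro [17] and, at countable transfinite levels, Shani [21]. What we need in addition is that the sets resisting coding at low rank have canonical values in every tree algebra. Section 5.2 is similar in spirit to the Kripke models of Friedman and Ščedrov [10] separating Replacement from Collection.

*Constructive iteration.* Pitts and Steenkamp [19] and van den Berg [4] construct initial algebras for functors that preserve suitable well-founded colimits. Proposition 4 needs only the bounding property (1), but it uses impredicativity, which [4] avoids. Without excluded middle, we have not proved that (R) is necessary.

*Unordered trees.* Swan [23] constructs unordered countably branching trees in ZF, so $\mathsf{Tree}\,u$ exists there for either value of $u$. Corollary 1 shows that his theorem does not extend to Boolean toposes with a natural numbers object. Our model with universes uses the constructor $\mathsf{collapse}$. It does not decide whether the trees without that constructor can be built in the type theory, nor Swan's corresponding question for IZF.
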